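\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WH}{\mathrm{WH}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vntensor}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Knudby's hereditary theorem for the weak Haagerup property of locally compact groups. Compact quotients, directed unions, extensions with amenable quotient and lattices are all handled by one averaging estimate, proved directly from the matrix definition of the Herz-Schur norm. No cross sections, cocycles or Hilbert space factorizations are used, and the countability assumptions disappear.

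We also give short proofs of Knudby's two theorems on the weak Haagerup property for finite von Neumann algebras.
\end{abstract}

\title{The weak Haagerup property by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A locally compact group is amenable exactly when the constant function $1$ is a locally uniform limit of continuous positive definite functions with compact support. There are two classical ways to relax this condition. Allowing the functions to vanish at infinity gives the \emph{Haagerup property} \cite{CCJJV}. Keeping compact supports, but replacing positive definiteness by a uniform bound on the Herz-Schur norms, gives \emph{weak amenability} \cite{CH}.

Knudby \cite{Kn1,Kn} made both changes at once. The resulting notion is the \emph{weak Haagerup property}, and the best bound on the norms is the \emph{weak Haagerup constant} $\Lambda_\WH(G)$. The main theorem of \cite{Kn} on groups describes how this constant behaves under six standard constructions.

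The substantial part of that theorem is the passage from a lattice, or from a normal subgroup with amenable quotient, to the whole group. The proof in \cite[Section~5]{Kn} follows Jolissaint \cite{Jo1}. One chooses a regular Borel cross section and forms its cocycle, factors a multiplier through a Hilbert space, and induces the two factors to Borel maps into a vector valued $L^2$-space. Continuity is then recovered from a theorem of Haagerup \cite[Appendix~C]{Kn}. Jolissaint \cite{Jo2} and Deprez and Li \cite{DL} later unified and generalized the two cases, again by means of Borel cocycles on second countable groups.

We work instead with the convolution $f*(u\,dh)*\check f$, where $u$ is a multiplier on the subgroup, $f\in C_c(G)$ and $\check f(g)=f(g^{-1})$. This formula is not new. Haagerup \cite[Section~2]{Ha} used it for weak amenability of lattices, with $f$ the indicator function of a Borel fundamental domain, and estimated its norm by the cocycle and factorization method. A version with continuous $f$ underlies the proof by Haagerup and Kraus that their approximation property is stable under extensions \cite[Theorem~1.15]{HK}. Our point is that, once the convolution is written as an integral over the coset space, its norm is controlled by convexity and one use of the Cauchy-Schwarz inequality, in the spirit of Herz's majorization principle \cite{He}. Its topological properties can be read off from the support of $f$. The resulting Proposition~\ref{prop:induction} gives four of the six statements by four choices of a unit vector. The other two are immediate from the definition.

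The weak Haagerup property also has a version for finite von Neumann algebras, and \cite{Kn} contains two theorems about it. We prove these as well. Here the approximating maps are essentially Knudby's, and the gain lies in the verification. A single lemma treats subalgebras, corners, increasing unions, direct sums and change of trace, and the interpolation result \cite[Proposition~7.1]{Kn} is not needed.

\section{Main results}

The following are Theorems A, B and C of \cite{Kn}. The constants take values in $[1,\infty]$, and the weak Haagerup property means that the constant is finite, so the qualitative statements are included. See Definitions~\ref{defi:group} and~\ref{defi:vn}.

\begin{thmA}\label{thm:A}
For locally compact groups $G$ and $G'$ the following hold.
\begin{enumerate}
\item $\Lambda_\WH(H)\leq\Lambda_\WH(G)$ for every closed subgroup $H$ of $G$.
\item $\Lambda_\WH(G/K)=\Lambda_\WH(G)$ for every compact normal subgroup $K$ of $G$.
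\item $\Lambda_\WH(G\times G')\leq\Lambda_\WH(G)\Lambda_\WH(G')$.
\item $\Lambda_\WH(\bigcup_i G_i)=\lim_i\Lambda_\WH(G_i)$ for every directed family $(G_i)$ of open subgroups of $G$.
\item $\Lambda_\WH(N)=\Lambda_\WH(G)$ for every closed normal subgroup $N$ with $G/N$ amenable.
\item $\Lambda_\WH(\Gamma)=\Lambda_\WH(G)$ for every lattice $\Gamma$ in $G$.
\end{enumerate}
\end{thmA}

In \cite{Kn} the group $G$ is second countable or discrete in (5), and second countable in (6). We make no such assumption. Arhancet \cite{Ar} has recently shown that (3) is an equality, which we neither use nor reprove.

\begin{thmA}\label{thm:B}
Every discrete group $\Gamma$ satisfies $\Lambda_\WH(\Gamma)=\Lambda_\WH(L(\Gamma))$.
\end{thmA}

\begin{thmA}\label{thm:C}
Let $M,M_1,M_2,\ldots$ be von Neumann algebras admitting faithful normal tracial states. Their weak Haagerup constants are independent of the states chosen, and the following hold.
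\begin{enumerate}
\item $\Lambda_\WH(N)\leq\Lambda_\WH(M)$ for every von Neumann subalgebra $N$ of $M$.
\item $\Lambda_\WH(pMp)\leq\Lambda_\WH(M)$ for every non-zero projection $p\in M$.
\item $\Lambda_\WH(M)=\sup_n\Lambda_\WH(p_nM_np_n)$ whenever $(M_n)$ is an increasing sequence of unital von Neumann subalgebras generating $M$, and $p_n\in M_n$ are non-zero projections increasing to $1$.
\item $\Lambda_\WH(\bigoplus_nM_n)=\sup_n\Lambda_\WH(M_n)$.
\item $\Lambda_\WH(M_1\vntensor M_2)\leq\Lambda_\WH(M_1)\Lambda_\WH(M_2)$.
\end{enumerate}
\end{thmA}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:groups}, Theorem~\ref{thm:B} in Section~\ref{sec:vn} and Theorem~\ref{thm:C} in Section~\ref{sec:algebras}.

\section{Preliminaries}

Groups are locally compact Hausdorff, homomorphisms are continuous, and Haar measures are left invariant. A lattice is a discrete subgroup whose coset space has an invariant Radon probability measure.

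The \emph{Herz-Schur norm} $\|u\|_{B_2}$ of a continuous function $u\colon G\to\C$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:schur}
\big\|[A_{ij}\,u(x_i^{-1}y_j)]\big\|\leq C\|A\|
\end{equation}
for all $n$, all $A\in M_n(\C)$ and all $x_1,\ldots,x_n,y_1,\ldots,y_n\in G$.

This is the usual norm, namely that of Schur multiplication by $u(x^{-1}y)$, or equivalently by its transpose, on $B(\ell^2(G))$. To see that repeated points in \eqref{eq:schur} do no harm, split $\alpha,\beta\in\C^n$ into orthogonal pieces $\alpha^x,\beta^y$ according to the values of $x_i$ and $y_j$. The corresponding coefficient of the matrix in \eqref{eq:schur} is $\sum_{x,y}u(x^{-1}y)\la A\beta^y,\alpha^x\ra$, and $\la A\beta^y,\alpha^x\ra=\|\alpha^x\|A'_{xy}\|\beta^y\|$ for a compression $A'$ of $A$.

It is clear from \eqref{eq:schur} that the norm is submultiplicative, is invariant under complex conjugation, and does not increase under composition with a homomorphism.

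\begin{defi}\label{defi:group}
Let $W_C(G)$ be the closure of $\{u\in C_0(G)\mid\|u\|_{B_2}\leq C\}$ in $C(G)$ for the topology of locally uniform convergence. Then
\[
\Lambda_\WH(G)=\inf\{C\mid 1\in W_C(G)\},\qquad \inf\emptyset=\infty.
\]
\end{defi}

A homomorphism $\pi\colon H\to G$ is \emph{proper} if preimages of compact sets are compact. We need two examples: the inclusion of a closed subgroup and the quotient map by a compact normal subgroup. If $\pi$ is proper, then $\pi(H)$ is closed and $X=G/\pi(H)$ is locally compact. We write $\dot x$ for the coset of $x\in G$, and view functions on $X$ also as functions on $G$.

Every non-negative $F\in C_c(X)$ can be written as
\begin{equation}\label{eq:lift}
F(x)=\int_H f(x\pi(h))\,dh,\qquad 0\leq f\in C_c(G).
\end{equation}
Indeed, by compactness there is $0\leq f_0\in C_c(G)$ for which the continuous function $F_0(x)=\int_Hf_0(x\pi(h))\,dh$ is strictly positive on $\supp F$. Take $f=f_0F/F_0$, with the value $0$ where $F$ vanishes.

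The only theorem used in the proof of Theorem~\ref{thm:A} is the classical Hulanicki-Reiter criterion \cite[Theorem~G.3.2]{BHV}: a group $Q$ is amenable if and only if there is a net of unit vectors $F_\alpha\in L^2(Q)$ such that $\|\lambda(q)F_\alpha-F_\alpha\|_2\to0$ locally uniformly in $q$. Here $\lambda$ is the left regular representation. Passing to absolute values, we may take $F_\alpha\geq0$.

\section{Hereditary properties I}\label{sec:groups}

The next proposition contains all the work.

\begin{prop}\label{prop:induction}
Let $\pi\colon H\to G$ be a proper homomorphism, and let $\mu$ be a $G$-invariant Radon measure on $X=G/\pi(H)$. For a non-negative unit vector $F\in L^2(X,\mu)$ put
\[
\varphi_F(g)=\int_XF(x)F(g^{-1}x)\,d\mu(\dot x).
\]
If $1\in W_C(H)$, then $\varphi_F\in W_C(G)$.
\end{prop}

\begin{proof}
Since $\|\varphi_F-\varphi_{F'}\|_\infty\leq2\|F-F'\|_2$ and $W_C(G)$ is closed, we may assume that $F\in C_c(X)$. Choose $f$ as in \eqref{eq:lift} and let $S=\supp f$. For $u\in C(H)$ define
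\begin{align}
k_u(x,y)&=\int_H\int_Hf(x\pi(h))\,f(y\pi(l))\,u(h^{-1}l)\,dh\,dl,\label{eq:kernel}\\
(\Phi u)(g)&=\int_Xk_u(x,g^{-1}x)\,d\mu(\dot x).\label{eq:Phi}
\end{align}
The kernel $k_u$ is continuous, because by properness the integration takes place in a fixed compact set as long as $(x,y)$ stays in a compact set. Left invariance of Haar measure gives $k_u(x\pi(t),y\pi(t))=k_u(x,y)$ for $t\in H$. So the integrand in \eqref{eq:Phi} is a well-defined continuous function of $(g,\dot x)$, and it vanishes for $\dot x\notin\supp F$. Hence $\Phi$ is a linear map from $C(H)$ to $C(G)$, and $\Phi1=\varphi_F$.

\smallskip
\emph{The uniform estimate.} If $x\pi(h)$ and $g^{-1}x\pi(l)$ both lie in $S$, then $\pi(h^{-1}l)\in S^{-1}gS$. As $f\geq0$ and $\varphi_F\leq1$, it follows that
\begin{equation}\label{eq:sup}
|(\Phi u)(g)|\leq\sup\{|u(h)|\mid\pi(h)\in S^{-1}gS\},
\end{equation}
where $\sup\emptyset=0$. Since $\pi$ is proper, \eqref{eq:sup} shows that $\Phi$ is continuous for locally uniform convergence. It also shows that if $|u|\leq\varepsilon$ outside a compact set $L$, then $|\Phi u|\leq\varepsilon$ outside $S\pi(L)S^{-1}$. Thus $\Phi$ maps $C_0(H)$ into $C_0(G)$.

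\smallskip
\emph{The Herz-Schur estimate.} Suppose $\|u\|_{B_2}\leq C$. Fix a contraction $A\in M_n(\C)$, unit vectors $\alpha,\beta\in\C^n$, and points $a_i,b_j\in G$. By invariance of $\mu$,
\begin{equation}\label{eq:two-point}
(\Phi u)(a_i^{-1}b_j)=\int_Xk_u(a_i^{-1}x,b_j^{-1}x)\,d\mu(\dot x).
\end{equation}
By \eqref{eq:lift}, for each $y\in G$ we can write $f(y\pi(h))\,dh=F(y)\,d\nu_y(h)$ with $\nu_y$ a compactly supported probability measure on $H$ (arbitrary if $F(y)=0$). Fix $x\in G$, and let $B$ be the average of the matrices $[A_{ij}u(h_i^{-1}l_j)]$ when the $2n$ points $h_i,l_j\in H$ are chosen independently, $h_i$ with law $\nu_{a_i^{-1}x}$ and $l_j$ with law $\nu_{b_j^{-1}x}$. Then $\|B\|\leq C$ by \eqref{eq:schur}, and \eqref{eq:kernel} says that
\[
A_{ij}\,k_u(a_i^{-1}x,b_j^{-1}x)=F(a_i^{-1}x)\,B_{ij}\,F(b_j^{-1}x).
\]
Consequently
\begin{multline*}
\Big|\sum_{i,j}\bar\alpha_iA_{ij}\beta_j\,k_u(a_i^{-1}x,b_j^{-1}x)\Big|\\
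\leq C\Big(\sum_i|\alpha_i|^2F(a_i^{-1}x)^2\Big)^{1/2}\Big(\sum_j|\beta_j|^2F(b_j^{-1}x)^2\Big)^{1/2}.
\end{multline*}
Both square roots are unit vectors in $L^2(X,\mu)$. Integrating over $X$ and using \eqref{eq:two-point} and the Cauchy-Schwarz inequality, we get
\[
\Big|\sum_{i,j}\bar\alpha_iA_{ij}\beta_j\,(\Phi u)(a_i^{-1}b_j)\Big|\leq C.
\]
That is, $\|\Phi u\|_{B_2}\leq C$.

The two estimates show that $\Phi$ maps $W_C(H)$ into $W_C(G)$. In particular $\varphi_F=\Phi1\in W_C(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\pi\colon H\to G$ is proper, then $u\mapsto u\circ\pi$ maps $W_C(G)$ into $W_C(H)$, so $\Lambda_\WH(H)\leq\Lambda_\WH(G)$. This proves (1), and one inequality in each of (2), (4), (5) and (6). The reverse inequalities come from Proposition~\ref{prop:induction}, as follows.

(2) For the quotient map $G\to G/K$ the space $X$ is a point, and $F=1$ gives $\varphi_F=1$.

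(4) We may assume that $G=\bigcup_iG_i$. By (1) the limit is a supremum; let $C$ be larger than it. Give $G/G_i$ the counting measure and let $F$ be the indicator function of the trivial coset. Then $\varphi_F=1_{G_i}$, so $1_{G_i}\in W_C(G)$. Each compact subset of $G$ lies in some $G_i$, so $1\in W_C(G)$.

(5) Let $C>\Lambda_\WH(N)$, let $\mu$ be Haar measure on $G/N$, and take $F_\alpha\geq0$ from the Hulanicki-Reiter criterion. Then $\varphi_{F_\alpha}\in W_C(G)$ and $\varphi_{F_\alpha}\to1$ locally uniformly, so $1\in W_C(G)$.

(6) Let $\mu$ be the invariant probability measure on $G/\Gamma$. Then $F=1$ gives $\varphi_F=1$.

It remains to prove (3). For $u\in C_0(G)$ and $v\in C_0(G')$ the function $(g,g')\mapsto u(g)v(g')$ vanishes at infinity and has norm at most $\|u\|_{B_2}\|v\|_{B_2}$. Let $u$ and $v$ tend to $1$ through bounded nets.
\end{proof}

\begin{rem}
The argument gives two further statements, which are not needed below.

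First, $\Phi$ preserves compact supports by \eqref{eq:sup}. So Theorem~\ref{thm:A} holds with the same proof for the weak amenability constant.

Second, the measure need not be invariant. For any closed subgroup $H$, the space $G/H$ has a quasi-invariant Radon measure $\mu$ whose Radon-Nikodym derivative $r(g,x)=\frac{d(g_*\mu)}{d\mu}(\dot x)$ is continuous and satisfies $r(ab,x)=r(a,x)r(b,a^{-1}x)$; see \cite[Section~2.6]{Fo}. Insert the factor $r(g,x)^{1/2}$ in the integrals defining $\varphi_F$ and $\Phi u$. Then \eqref{eq:two-point} acquires the factor $r(a_i,x)^{1/2}r(b_j,x)^{1/2}$. The functions $r(a,x)^{1/2}F(a^{-1}x)$ are unit vectors, so the rest of the proof is unchanged. Hence $\Lambda_\WH(G)=\Lambda_\WH(H)$ whenever $H$ is co-amenable, that is, whenever $L^2(G/H)$ has almost invariant vectors. For second countable $G$ this is contained in \cite[Theorem~1.4]{Jo2}.
\end{rem}

\section{The weak Haagerup property for von Neumann algebras}\label{sec:vn}

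From now on a \emph{trace} is a faithful normal tracial state, and $\la x,y\ra_\tau=\tau(y^*x)$. Convergence of maps between von Neumann algebras means point-ultraweak convergence.

\begin{defi}\label{defi:vn}
Call a linear map $T\colon M\to M$ \emph{$C$-admissible} for the trace $\tau$ if it is normal, satisfies $\|T\|_\cb\leq C$, and extends to a compact self-adjoint operator $\tilde T$ on $L^2(M,\tau)$. Let $W_C(M,\tau)$ be the closure of the $C$-admissible maps among the bounded maps on $M$. Then
\[
\Lambda_\WH(M,\tau)=\inf\{C\mid\id\in W_C(M,\tau)\}.
\]
\end{defi}

This is \cite[Definition~7.2]{Kn} in different words. We use the standard description of $M\vntensor B(\ell^2(I))$ as the $I\times I$ matrices over $M$ whose finite submatrices are uniformly bounded. On bounded sets, ultraweak convergence is the same as entrywise ultraweak convergence. In particular, a bounded map that acts on each entry separately by a normal map is itself normal.

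The group von Neumann algebra $L(\Gamma)$ carries the trace $\tau(a)=\la a\delta_e,\delta_e\ra$. The correspondence between maps and multipliers below is the one Haagerup used for weak amenability \cite[Section~2]{Ha}, and also the one in \cite{Kn}. We check it by the diagonal conjugation familiar from Fourier-Schur transference (cf.\ \cite{BF}), which avoids the comultiplication and tensor products of normal maps.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $u\in C_0(\Gamma)$ be real with $\|u\|_{B_2}\leq C$, and define $T_u$ on $B(\ell^2(\Gamma))$ by $T_u[a_{st}]=[u(st^{-1})a_{st}]$. Amplifying $T_u$ only repeats rows and columns of its symbol, so $\|T_u\|_\cb\leq C$ by \eqref{eq:schur}. The map is normal and $T_u\lambda(g)=u(g)\lambda(g)$, so it preserves $L(\Gamma)$. Since $T_u(a)\delta_e=u\cdot(a\delta_e)$, it extends to multiplication by $u$ on $L^2(L(\Gamma))=\ell^2(\Gamma)$. Thus $T_u$ is $C$-admissible. If $1\in W_C(\Gamma)$, then after taking real parts we can let $u\to1$ pointwise through such functions. Then $T_u(a)\to a$ entrywise and boundedly, so $\id\in W_C(L(\Gamma),\tau)$.

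Conversely, let $T$ be $C$-admissible and put $u_T(g)=\la T\lambda(g),\lambda(g)\ra_\tau$. The $\lambda(g)$ are orthonormal and $\tilde T$ is compact, so $u_T\in C_0(\Gamma)$. Given $A,x_i,y_j$ as in \eqref{eq:schur}, consider the unitaries $D=\diag(\lambda(x_i))$ and $E=\diag(\lambda(y_j))$. The trace property gives
\[
[A_{ij}\,u_T(x_i^{-1}y_j)]=(\id_n\otimes\tau)\Big(D\,\big[(\id_n\otimes T)(D^*(A\otimes1)E)\big]\,E^*\Big),
\]
and the right side has norm at most $C\|A\|$. So $\|u_T\|_{B_2}\leq C$. If $T\to\id$, then $u_T\to1$ pointwise.
\end{proof}

\section{Hereditary properties II}\label{sec:algebras}

The following lemma takes the place of Proposition~\ref{prop:induction}.

\begin{lem}\label{lem:transfer}
Let $(M,\tau)$ and $(N_i,\tau_i)$, $1\leq i\leq m$, be tracial von Neumann algebras with $\id\in W_C(N_i,\tau_i)$. Let $p_1,\ldots,p_m\in M$ be mutually orthogonal projections, and let $\theta_i\colon M\to N_i$ and $\psi_i\colon N_i\to p_iMp_i$ be normal complete contractions. Suppose that $\theta_i$ is bounded for the $2$-norms and that, for some $c_i>0$,
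\[
\la\psi_iy,x\ra_\tau=c_i\la y,\theta_ix\ra_{\tau_i},\qquad x\in M,\ y\in N_i.
\]
Then $\sum_i\psi_i\theta_i\in W_C(M,\tau)$.
\end{lem}

\begin{proof}
Let $T_i$ be $C$-admissible on $N_i$, and put $T=\sum_i\psi_iT_i\theta_i$. This map is normal, and $\|T\|_\cb\leq C$ because the summands take values in orthogonal corners. It extends to $\sum_ic_i\tilde\theta_i^*\tilde T_i\tilde\theta_i$, which is compact and self-adjoint. So $T$ is $C$-admissible. Now let each $T_i$ tend to $\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Change of trace.} Let $\tau$ and $\tau'$ be traces on $M$, and suppose $\id\in W_C(M,\tau)$. A normal tracial state is determined by its restriction to the center $Z$ \cite[Section~V.2]{Ta}. So the classical Radon-Nikodym theorem gives $\tau'=\tau(h\,\cdot\,)$, where $h\in L^1(Z,\tau)$ is strictly positive almost everywhere. As in \cite[Proposition~8.4]{Kn}, we cut $h$ along a geometric progression. Fix $0<r<1$ and put
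\[
z_k=1_{(r^{k+1},r^k]}(h),\qquad a_k=r^{-k}hz_k\qquad(k\in\Z).
\]
Then $\sum_kz_k=1$ and $rz_k\leq a_k\leq z_k$. Moreover,
\[
\la z_ky,x\ra_{\tau'}=r^k\la y,a_kx\ra_\tau,\qquad\|a_kx\|_\tau^2\leq r^{-k}\|x\|_{\tau'}^2.
\]
Apply the lemma to $(M,\tau')$ with $N_k=(M,\tau)$, $\theta_kx=a_kx$ and $\psi_ky=z_ky$ for $|k|\leq m$. It shows that multiplication by $\sum_{|k|\leq m}a_k$ belongs to $W_C(M,\tau')$. Letting $m\to\infty$ and then $r\to1$ gives $\id\in W_C(M,\tau')$. By symmetry the two constants agree.

\smallskip
(1) and (2). Let $N\subseteq M$ be a von Neumann subalgebra with unit $p\neq0$, possibly different from $1$, and with trace $\tau_N=\tau(p)^{-1}\tau|_N$. Let $\iota\colon N\to M$ be the inclusion. Let $E\colon M\to N$ be compression by $p$ followed by the trace-preserving conditional expectation of $pMp$ onto $N$. Both maps are normal complete contractions, both are bounded for the $2$-norms, and
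\begin{equation}\label{eq:adjoint}
\la\iota y,x\ra_\tau=\tau(p)\la y,Ex\ra_{\tau_N}.
\end{equation}
If $\id\in W_C(M,\tau)$, the lemma with $\theta=\iota$ and $\psi=E$ gives $\id=E\iota\in W_C(N,\tau_N)$.

\smallskip
(3) One inequality follows from (1) and (2). For the other, let $C>\sup_n\Lambda_\WH(N_n)$, where $N_n=p_nM_np_n$, and define $\iota_n,E_n$ as above. The lemma, now with $\theta=E_n$ and $\psi=\iota_n$, gives $\iota_nE_n\in W_C(M,\tau)$. By \eqref{eq:adjoint}, $\iota_nE_n$ extends to the orthogonal projection onto the closure of $N_n$ in $L^2(M)$. These subspaces increase, and their union is dense because $p_nxp_n\to x$ for $x\in\bigcup_kM_k$. So for every $x\in M$ the bounded sequence $\iota_nE_n(x)$ tends to $x$ in $2$-norm, and hence ultraweakly.

\smallskip
(4) One inequality follows from (2). For the other, let $C>\sup_n\Lambda_\WH(M_n)$ and give the direct sum a trace $\sum_nc_n\tau_n$ with $c_n>0$. Apply the lemma to the coordinate projections $\theta_n$ and the inclusions $\psi_n$ for $n\leq m$, and let $m\to\infty$.

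\smallskip
(5) We recall how to tensor normal maps (cf.\ \cite[Lemma~1.5]{DH}). Represent $M_2$ on $\ell^2(I)$. If $S$ is normal and completely bounded on $M_1$, applying it entrywise defines a normal map $S\otimes\id$ on $M_1\vntensor B(\ell^2(I))$ with $\|S\otimes\id\|_\cb\leq\|S\|_\cb$. It sends $x\otimes y$ to $Sx\otimes y$, so it preserves $M_1\vntensor M_2$. If $S\to\id$ with bounded cb-norms, then $S\otimes\id\to\id$, as one checks entrywise. The same applies to the second factor.

Let $S$ and $T$ be $C_1$- and $C_2$-admissible on $M_1$ and $M_2$. The map $(S\otimes\id)(\id\otimes T)$ agrees with the compact self-adjoint operator $\tilde S\otimes\tilde T$ on elementary tensors, and by normality on all of $M_1\vntensor M_2$. It is therefore $C_1C_2$-admissible for the product trace. If $C_i>\Lambda_\WH(M_i)$, we may let first $S\to\id$ and then $T\to\id$. This gives $\id\in W_{C_1C_2}(M_1\vntensor M_2,\tau_1\otimes\tau_2)$.
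\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} C.~Arhancet, \emph{Multiplicativity of the weak Haagerup constant}, preprint (2026), arXiv:2609.35211.

\bibitem{BHV} B.~Bekka, P.~de~la~Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BF} M.~Bo\.zejko and G.~Fendler, \emph{Herz-Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll. Un. Mat. Ital. A (6) \textbf{3} (1984), 297--302.

\bibitem{CCJJV} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Birkh\"auser, 2001.

\bibitem{CH} M.~Cowling and U.~Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{DH} J.~De~Canni\`ere and U.~Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. \textbf{107} (1985), 455--500.

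\bibitem{DL} S.~Deprez and K.~Li, \emph{Permanence properties of property A and coarse embeddability for locally compact groups}, arXiv:1403.7111.

\bibitem{Fo} G.~B.~Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{Ha} U.~Haagerup, \emph{Group $C^*$-algebras without the completely bounded approximation property}, J. Lie Theory \textbf{26} (2016), 861--887; arXiv:1603.00209.

\bibitem{HK} U.~Haagerup and J.~Kraus, \emph{Approximation properties for group $C^*$-algebras and group von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{344} (1994), 667--699.

\bibitem{He} C.~Herz, \emph{Sur le ph\'enom\`ene de Kunze-Stein}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{271} (1970), A491--A493.

\bibitem{Jo1} P.~Jolissaint, \emph{Borel cocycles, approximation properties and relative property T}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 483--499.

\bibitem{Jo2} P.~Jolissaint, \emph{Proper cocycles and weak forms of amenability}, arXiv:1403.0207.

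\bibitem{Kn1} S.~Knudby, \emph{Semigroups of Herz-Schur multipliers}, J. Funct. Anal. \textbf{266} (2014), 1565--1610.

\bibitem{Kn} S.~Knudby, \emph{The weak Haagerup property}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3469--3508; arXiv:1401.7541.

\bibitem{Ta} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
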